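\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dc}{\overline{\mathcal{D}}}
\newcommand{\Do}{\mathcal{D}^{\circ}}
\newcommand{\Tc}{\overline{\mathcal{T}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title[An elliptic Grace theorem]{An elliptic extension of the theorems of Grace and Suffridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grace's theorem, Suffridge polynomials, mesh, Poncelet map}
\subjclass[2020]{30C10, 30C15, 33E05}

\begin{document}

\begin{abstract}
Suffridge's convolution theorem and its known relatives each deform one special case of Grace's theorem. Lamprecht asked for a common extension of the theorems of Grace and Suffridge that also contains these relatives. We prove such a theorem. For every non-negative trigonometric polynomial $\rho$ of degree at most two, there is a Grace theorem for polynomials whose zeros are separated in the metric $dt/\sqrt{\rho(t)}$. Grace's theorem and the convolution theorems of Suffridge, Lamprecht, and Leake and Ryder arise from degenerate choices of $\rho$, while the generic case is elliptic. We also show that, under natural assumptions, no other separation condition admits an apolarity form.
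\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $\T$ its boundary. We write $\C_n[z]$ for the polynomials of degree at most $n$, and $\pi_n(\Omega)$ for those of degree $n$ with all zeros in $\Omega$. The \emph{$n$-inverse} of $F\in\C_n[z]$ is $F^{*n}(z)=z^n\overline{F(1/\overline z)}$. For $F=\sum f_kz^k$ and $G=\sum g_kz^k$, the classical apolarity form is
\[
[F,G]_0=\sum_{k=0}^n(-1)^k\binom nk^{-1}f_k\,g_{n-k}.
\]
It is characterized by the identity $[F,(z-w)^n]_0=F(w)$.

\begin{theorem}[Grace \cite{grace}]\label{t:grace}
If $F\in\pi_n(\D)$ and $G\in\C_n[z]$ has no zeros in $\D$, then $[F,G]_0\neq0$.
\end{theorem}

By M\"obius invariance, $\D$ may be replaced by any circular domain. Pairing $F$ with $z^nG(-w/z)$ gives Szeg\"o's convolution theorem \cite{szego}.

Suffridge discovered that the binomial coefficients can be deformed if the zeros lie on $\T$ and are kept apart. For $0\le\lambda<2\pi/n$ put
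\[
\sum_{k=0}^nC_k(\lambda)z^k=\prod_{j=1}^n\bigl(1+e^{i(2j-n-1)\lambda/2}z\bigr),\qquad
F*_\lambda G=\sum_{k=0}^n\frac{f_kg_k}{C_k(\lambda)}z^k .
\]

\begin{theorem}[Suffridge \cite{suffridge}]\label{t:suff}
If $F,G\in\pi_n(\T)$ both have zeros separated by angles of at least $\lambda$, then so does $F*_\lambda G$.
\end{theorem}

A limit case is the P\'olya--Schoenberg conjecture, first proved by Ruscheweyh and Sheil-Small \cite{rss}. Three more results of this kind were found later. Lamprecht extended Theorem \ref{t:suff} to a class of polynomials with zeros in $\overline\D$ \cite{lam14}, and he proved a version for real zeros with ratios at least $q$ \cite{lam12} (see \cite{mmp} for recent applications). Leake and Ryder \cite{lr} proved a version for real zeros with differences at least $b$, which had been conjectured by Br\"and\'en, Krasikov and Shapiro \cite{bks}.

Each of these results is tied to a one-parameter group of M\"obius maps and deforms only one special case of Grace's theorem. The question behind \cite{lam14} is whether the full theorem of Grace has an extension that includes Suffridge's theorem and unifies its relatives. In this paper we show that it has. The idea is to give up the group and to keep only the metric in which the zeros are separated.

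\subsection{The main result: Grace's theorem for separated zeros}

A \emph{weight} is a trigonometric polynomial $\rho(t)=\sum_{|k|\le2}c_ke^{ikt}$ that is non-negative on $\R$. We measure length on $\T$ by $dt/\sqrt{\rho(t)}$, and we denote the total length by $L(\rho)\in(0,\infty]$. \emph{Throughout we assume $1\le n<L(\rho)$.} We call $\rho$ \emph{elliptic} if it is positive and the polynomial $\sum c_kz^{k+2}$ has no multiple zeros. The elliptic weights are dense among all weights.

By the Fej\'er--Riesz theorem $\sqrt\rho$ is Lipschitz, so the equation $\dot t=\sqrt{\rho(t)}$ defines a flow $\varphi_s$ on $\R$. The \emph{unit arcs} are the open arcs
\[
I_t=\{e^{i\tau}:t<\tau<\varphi_1(t)\},\qquad t\in\R .
\]
They are empty where $\rho(t)=0$. For $F\in\pi_n(\overline\D)$ with zeros $z_1,\dots,z_n$ put
\[
\mu_F=\omega(z_1,\cdot)+\dots+\omega(z_n,\cdot),
\]
where $\omega(z,\cdot)$ is harmonic measure on $\T$ at $z$ (a point mass if $z\in\T$). We define
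\begin{align*}
\Dc_n(\rho)&=\{F\in\pi_n(\overline\D):\mu_F(I_t)\le1\text{ for all }t\},\\
\Do_n(\rho)&=\{F\in\pi_n(\D):\mu_F(I_t)<1\text{ for all }t\},\\
\Tc_n(\rho)&=\Dc_n(\rho)\cap\pi_n(\T).
\end{align*}
Thus $F\in\pi_n(\T)$ lies in $\Tc_n(\rho)$ if, and only if, no unit arc contains two of its zeros. For $\rho=0$ these conditions are void.

For $\rho=\lambda^2$, $\Tc_n(\rho)$ is Suffridge's class. In this case $\Dc_n(\rho)$ is the class of \cite{lam14}, which is defined there by
\[
\Im\bigl(e^{-in\lambda/2}F(e^{i\lambda/2}z)/F(e^{-i\lambda/2}z)\bigr)>0,\qquad|z|>1 .
\]
Indeed, on $\T$ the argument of this quotient is $\pi$ times the $\mu_F$-measure of the arc of length $\lambda$ centered at $z$ (see \eqref{e:arg} below). This elementary remark describes the zeros of the polynomials in that class, as requested in \cite[Problem 1]{lam14}.

In Lemma \ref{l:kernel} we construct a polynomial $K_n(z,w)$ of degree $n$ in each variable, unique up to a constant factor, such that
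\[
K_n(\cdot,e^{it})\quad\text{has the zeros}\quad e^{i\varphi_{j-(n+1)/2}(t)},\quad j=1,\dots,n .
\]
These are the \emph{extremal} members of $\Tc_n(\rho)$, and they take over the role of $(z-w)^n$. They span $\C_n[z]$, and the identity
\[
[F,K_n(\cdot,w)]_\rho=F(w)
\]
defines a non-degenerate bilinear form on $\C_n[z]$.

\begin{theorem}\label{t:main}
Let $F\in\Do_n(\rho)$ and $G^{*n}\in\Dc_n(\rho)$. Then $[F,G]_\rho\ne0$. Moreover, for every $H\in\C_n[z]$,
\begin{equation}\label{e:hull}
\frac{[F,H]_\rho}{[F,G]_\rho}\quad\text{lies in the convex hull of}\quad\frac HG(\D).
\end{equation}
Conversely, if $F\in\C_n[z]$ has these two properties for all such $G$ and $H$, then $F\in\Do_n(\rho)$.
\end{theorem}

For $\rho=0$ the first statement is Theorem \ref{t:grace}. Since harmonic measure is conformally invariant, Theorem \ref{t:main} can be transported to any circular domain. It is therefore a five-parameter deformation of the general theorem of Grace. Property \eqref{e:hull} is a polynomial counterpart of the convex hull lemma of Ruscheweyh and Sheil-Small \cite{rss}.

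The five parameters have a geometric meaning, which we shall not need in the proofs. If $\rho>0$ and $L(\rho)>2$, the chords from $e^{it}$ to $e^{i\varphi_1(t)}$ envelope an ellipse, and $\varphi_1$ is its Poncelet map. Every ellipse in $\D$ occurs in this way (cf.\ \cite{flatto}). A polynomial with zeros on $\T$ belongs to $\Tc_n(\rho)$ precisely when every chord joining two of its zeros meets the ellipse. Suffridge's case is the circle $|z|=\cos(\lambda/2)$.

\subsection{Linear operators and convolution theorems}

Every linear map $\Lambda:\C_n[z]\to\C_m[w]$ can be written as
\[
\Lambda F(w)=[F,A(w,\cdot)]_\rho ,
\]
where $A(w,z)$ has degree at most $m$ in $w$ and at most $n$ in $z$. We write $A(\infty,z)$ for the coefficient of $w^m$. The next result is a symbol criterion in the spirit of Borcea and Br\"and\'en \cite{bb}.

\begin{theorem}\label{t:symbol}
Let $\rho$ and $\sigma$ be weights with $n<L(\rho)$ and $1\le m<L(\sigma)$. Suppose that
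\begin{enumerate}
\item[(i)] $A(w,z)\ne0$ for $z\in\D$ and $1<|w|\le\infty$,
\item[(ii)] $A(\cdot,z)\in\Dc_m(\sigma)$ for all $z\in\T$, and
\item[(iii)] $A(w,\cdot)^{*n}\in\Dc_n(\rho)$ for all $w\in\T$.
\end{enumerate}
Then $\Lambda$ maps $\Dc_n(\rho)$ into $\Dc_m(\sigma)\cup\{0\}$. If, in addition, $e^{-i(mt+nv)/2}A(e^{it},e^{iv})$ is a constant multiple of a real function, then $\Lambda$ maps $\Tc_n(\rho)$ into $\Tc_m(\sigma)\cup\{0\}$.
\end{theorem}

A M\"obius map of $\D$ onto the upper half-plane turns $dt/\sqrt\rho$ into $dx/\sqrt{\Delta(x)}$, where $\Delta$ is an arbitrary non-negative polynomial of degree at most four. Here polynomials are regarded as having $n$ zeros on the Riemann sphere. The known convolution theorems are the following cases of Theorem \ref{t:symbol}, with $m=n$, $\sigma=\rho$, and $j$ running from $-\frac{n-1}2$ to $\frac{n-1}2$ in steps of $1$.
\[
\begin{array}{l|l|l|l}
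\text{weight}&\text{zeros of }K_n(\cdot,w)&A(w,z)&\Lambda F\\ \hline
\rho=\lambda^2&e^{ij\lambda}w&z^nG(-w/z)&F*_\lambda G\ \text{\cite{suffridge,lam14}}\\
\Delta=(x\log q)^2&q^jw&z^nG(-w/z)&q\text{-convolution \cite{lam12}}\\
\Delta=b^2&w+jb&G(w-z)&\text{finite difference conv.\ \cite{lr}}
\end{array}
\]
The last column is understood up to a constant factor and an affine change of variable. The polynomial $G$ has degree $n$. In the first row it lies in $\Dc_n(\lambda^2)$ or $\Tc_n(\lambda^2)$. In the second it has negative zeros with ratios at least $q>1$, and in the third it has real zeros with differences at least $b$.

In each row (i) is clear. Conditions (ii) and (iii) hold because the zeros of each slice of $A$ are either an isometric image of those of $G$, or all located at a zero of the weight. In the first row we may also take $G\in\Dc_n(\mu^2)$ and $\sigma=\mu^2$ with $\lambda<\mu<2\pi/n$. This gives the convolution theorems of \cite{suffridge,lam14} with strict separation.

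Suffridge also showed that replacing $C_k(\lambda)$ by $C_k(\mu)$ increases the separation from $\lambda$ to $\mu$. This persists for any two comparable weights.

\begin{corollary}\label{c:nested}
Let $\rho\le\sigma$ and $n<L(\sigma)$. The linear map that sends $K_n^\rho(\cdot,w)$ to $K_n^\sigma(\cdot,w)$ for all $w$ maps $\Dc_n(\rho)$ into $\Dc_n(\sigma)$ and $\Tc_n(\rho)$ into $\Tc_n(\sigma)$.
\end{corollary}

For an elliptic weight the flow does not consist of M\"obius maps, but there is still a convolution theorem. For constant $\rho>0$, the statement below is Theorem \ref{t:suff}.

\begin{theorem}\label{t:conv}
Let $\rho$ be elliptic and $P,Q\in\Tc_n(\rho)$. Let $Q_s$ be the monic polynomial whose zeros are those of $Q$ moved by the flow for time $s$. Then $s\mapsto[P,Q_s]_\rho$ has exactly $n$ zeros in $\R/L(\rho)\Z$, and their mutual distances are at least $1$.
\end{theorem}

\subsection{The family of weights cannot be enlarged}

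Any increasing circle homeomorphism $T$ defines a separation condition, whose extremal polynomials are
\[
E_t(z)=\prod_{j=0}^{n-1}\bigl(z-e^{iT^j(t)}\bigr).
\]
In all the theorems above, pairing with an extremal polynomial is a point evaluation. This property singles out our metrics.

\begin{theorem}\label{t:rigid}
Let $n\ge2$, and let $T$ be an increasing homeomorphism of $\R$ such that
\[
T(t+2\pi)=T(t)+2\pi,\qquad t<T(t),\qquad T^n(t)<t+2\pi\qquad\text{for all }t .
\]
Assume that $T^{n+1}(t)\ne t+2\pi$ for some $t$. Suppose that $\C_n[z]$ carries a non-degenerate bilinear form such that each functional $[\,\cdot\,,E_t]$ is a multiple of the evaluation at a point of $\T$. Then $T=\varphi_1$ for a positive weight $\rho$.
\end{theorem}

The condition on $T^{n+1}$ is needed for $n\ge3$. If $P\in\pi_{n+1}(\D)$ and $P^*$ is its $(n+1)$-inverse, then the kernel $(P(z)P^*(w)-P(w)P^*(z))/(z-w)$ gives such a form for the map $T$ that cyclically permutes the fibers of $P/P^*$ on $\T$.

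The form $[\cdot,\cdot]_\rho$ itself is not new. For elliptic weights, $K_n$ is, up to uniformization by theta functions and an involution, the reproducing kernel of Sklyanin's invariant form \cite{sklyanin}, which was determined by Rosengren \cite{rosengren}. We know of no earlier result on zero location for this form. Grivaux \cite{grivaux} has a different kind of Grace theorem for the finite difference form, without separation hypotheses. Our proof uses two devices from \cite{suffridge,lam11,lam12,lam14}: induction on the degree by means of partial fractions, and the pencil $F+\zeta F^{*n}$. The step that makes a group action unnecessary is the interpolation formula \eqref{e:interp}.

Our results do not cover the lima\c{c}on domains of \cite[Problem 3]{lam14}, and they leave the following question open.

\begin{problem}
Is there a version of Theorem \ref{t:main} in which $\Delta$ changes sign? The case $\Delta=c(x^2-1)$ corresponds to the Askey--Wilson lattice.
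\end{problem}

\section{Preliminaries}

We identify $F\in\C_n[z]$ with $f(t)=e^{-int/2}F(e^{it})$, and we call the space of these functions $V_n$. Products correspond to products, and $F^{*n}$ corresponds to $\overline f$. For $F\in\pi_n(\D)$, the derivative of $\arg f$ is half the sum of the Poisson kernels of the zeros. Hence
\begin{equation}\label{e:arg}
\arg f(t')-\arg f(t)=\pi\,\mu_F\bigl(\{e^{i\tau}:t<\tau<t'\}\bigr),\qquad t<t'\le t+2\pi .
\end{equation}

Put $\ell_a(t)=\sin\frac{t-a}2$. For $\phi=\alpha e^{it/2}+\beta e^{-it/2}\in V_1$ let $J(\phi)=|\alpha|^2-|\beta|^2$. Then $J(\phi)=0$ if, and only if, $\phi$ vanishes at some real point, and $J(\phi)>0$ if, and only if, $\phi\in\pi_1(\D)$. Direct computation gives, for real $t,t',m_j$ and complex $y_j$,
\begin{gather}
\Im\bigl(\phi(t')\overline{\phi(t)}\bigr)=J(\phi)\sin\frac{t'-t}2,\label{e:J}\\
J\Bigl(\sum_jy_j\ell_{m_j}\Bigr)=-\sum_{j<k}\Im(y_j\overline{y_k})\sin\frac{m_k-m_j}2.\label{e:Jsum}
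\end{gather}

An \emph{$n$-configuration} is a real tuple $a=(a_1,\dots,a_n)$ with $a_1\le\dots\le a_n\le a_{n+1}:=a_1+2\pi$. We put $p_a=\ell_{a_1}\cdots\ell_{a_n}$, and $p_a=1$ if $n=0$. We call $a$ \emph{separated} if $a_{j+1}\ge\varphi_1(a_j)$ for $j=1,\dots,n$, and \emph{strictly separated} if all these inequalities are strict. The class $\Tc_n(\rho)$ consists of the non-zero multiples of the $p_a$ with $a$ separated. The flow preserves both kinds of separation, and so does the removal of a point.

Since $n<L(\rho)$, we have $\varphi_n(t)<t+2\pi$ for all $t$. A separated configuration therefore has at least one strict inequality, say the one for $j=n$. Moving $a_n,a_{n-1},\dots,a_1$ forward by rapidly decreasing amounts shows that \emph{strictly separated configurations are dense among separated ones}.

The map $\varphi_1$ depends continuously and monotonically on $\rho$. Hence the classes shrink as $\rho$ grows, and both strict separation and membership in $\Do_n(\rho)$ are open conditions, jointly in the polynomial and the weight.

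\begin{lemma}\label{l:pencil}
If $F\in\Dc_n(\rho)$ has a zero in $\D$, then $F+\zeta F^{*n}\in\Tc_n(\rho)$ for all $\zeta\in\T$. If $F\in\Do_n(\rho)$, the zeros of $F+\zeta F^{*n}$ are strictly separated.
\end{lemma}

\begin{proof}
Write $F=F_0F_1$, where $F_0$ has all its zeros on $\T$ and $F_1\in\pi_k(\D)$, $k\geq1$. Then $F+\zeta F^{*n}=F_0(F_1+\zeta'F_1^{*k})$ with $\zeta'\in\T$. By \eqref{e:arg}, the zeros of the second factor divide $\T$ into $k$ arcs of $\mu_{F_1}$-measure one. As $\mu_{F_1}$ has a positive density, an open arc that contains two zeros of the product has $\mu_F$-measure greater than one. Both statements follow.
\end{proof}

\begin{lemma}\label{l:max}
The set $\Dc_n(\rho)\cup\{0\}$ is closed. Let $\Omega$ be a disk or a strip, and let $F_s\in\pi_n(\overline\D)$ be continuous for $s\in\overline\Omega$ and holomorphic or antiholomorphic for $s\in\Omega$. If $F_s\in\Dc_n(\rho)$ for $s\in\partial\Omega$, then $F_s\in\Dc_n(\rho)$ for $s\in\Omega$.
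\end{lemma}

\begin{proof}
For $k\ge0$, the integral $\int z^k\,d\mu_F$ is the $k$th power sum of the zeros of $F$. By uniform approximation, for each continuous real function $\chi$ on $\T$ the integral $\int\chi\,d\mu_F$ is continuous in $F$, and $\int\chi\,d\mu_{F_s}$ is bounded and harmonic in $s$. Now $F\in\Dc_n(\rho)$ means that $\int\chi\,d\mu_F\le1$ whenever $0\le\chi\le1$ and $\chi$ is supported in a unit arc. The first claim follows, and the second follows from the maximum principle.
\end{proof}

Suppose that $\rho$ is elliptic, and put $t(u)=\varphi_u(0)$ and $z(u)=e^{it(u)}$. Then $z'^2=-\sum c_kz^{k+2}$, and the right side is a cubic or quartic without multiple zeros. Hence $z$ extends to an elliptic function of order two \cite[\S20.6]{ww}, and its period lattice $\Gamma$ contains $L(\rho)$. There is thus a constant $c$ such that $z(u')=z(u)$ if, and only if, $u'\equiv u$ or $u'\equiv c-u$ modulo $\Gamma$.

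In the coordinates $b_j=t(u_j)$, separation means $u_{j+1}-u_j\ge1$, where $u_{n+1}=u_1+L(\rho)$. So the separated configurations form a connected set.

\begin{lemma}\label{l:strip}
Let $\rho$ be elliptic. There is an $\eta>0$ such that, for every separated configuration $b_j=t(u_j)$,
\[
Q_s(x):=\prod_{j=1}^n\bigl(x-z(u_j+s)\bigr)\in\Do_n(\rho)\qquad\text{for }0<\Im s<\eta .
\]
In particular, $\Tc_n(\rho)$ lies in the closure of $\Do_n(\rho)$.
\end{lemma}

\begin{proof}
The set $z^{-1}(\T)=(\R+\Gamma)\cup(c+\R+\Gamma)$ is a locally finite union of horizontal lines. Let $\R+i\eta$ be the lowest one above $\R$. Since $z(u)$ runs counterclockwise for real $u$, the function $z$ maps the strip between these two lines into $\D$. On the upper line we have $z(u+i\eta)=z(c'\pm u)$ with a real $c'$ and a fixed sign. Therefore $Q_s\in\Tc_n(\rho)$ on both boundary lines, and Lemma \ref{l:max} gives $Q_s\in\Dc_n(\rho)$ in the strip.

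Fix a unit arc $I$. The function $\mu_{Q_s}(I)$ is harmonic in the strip and at most $1$. Since some gap $u_{j+1}-u_j$ exceeds $1$, there is a real $s_0$ for which $Q_{s_0}$ has no zero in $\overline I$. Then $\mu_{Q_s}(I)\to0$ as $s\to s_0$, so $\mu_{Q_s}(I)<1$ throughout the strip.
\end{proof}

\begin{lemma}\label{l:approx}
For any weight $\rho$ and $0<r<1$, the class $\Dc_n(\rho)$ lies in the closure of $\Do_n(r\rho)$.
\end{lemma}

\begin{proof}
Let $F\in\Dc_n(\rho)$. If all zeros of $F$ are on $\T$, we may assume that they are strictly separated. They are then separated for some elliptic $\sigma\ge\rho$ close to $\rho$, and Lemma \ref{l:strip} applies.

Otherwise write $F=F_0F_1$ as in Lemma \ref{l:pencil}. Then $F_1\in\Do_k(r\rho)$. Each zero $e^{it_0}$ of $F_0$ satisfies $\rho(t_0)=0$, since it would otherwise lie in a unit arc of measure greater than $1$. We move these zeros into $\D$ one at a time. It suffices to show that if $E\in\Do_l(r\rho)$ and $\rho(t_0)=0$, then $(z-xe^{it_0})E\in\Do_{l+1}(r\rho)$ for all $x<1$ close to $1$.

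No unit arc contains $e^{it_0}$, and the unit arcs that come close to this point are short. These arcs have $\mu_E$-measure less than $1/2$, and by symmetry they have harmonic measure at most $1/2$ at $xe^{it_0}$. On the other unit arcs, that harmonic measure tends to $0$ uniformly as $x\to1$, while $\mu_E$ is bounded by a constant less than $1$.
\end{proof}

We turn to the kernel. Let $T$ be an increasing homeomorphism of $\R$ that commutes with translation by $2\pi$. Denote by $W(T)$ the space of real symmetric $\beta\in V_2\otimes V_2$ of the form
\begin{equation}\label{e:beta}
\beta(t,v)=\kappa(v)\,\ell_{T(v)}(t)\,\ell_{T^{-1}(v)}(t).
\end{equation}
The factor $\kappa$ is necessarily continuous.

\begin{lemma}\label{l:biq}
\begin{enumerate}
\item[(a)] If $0\ne\beta\in W(T)$, then $\kappa$ has no zeros. Hence $\dim W(T)\le1$.
\item[(b)] Suppose that $t<T(t)$ and $T^2(t)<t+2\pi$ for all $t$. If some non-zero $\beta_0\in V_2\otimes V_2$ vanishes at all points $(T^{\pm1}(v),v)$, then $W(T)\ne0$.
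\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa(v_0)=0$, then $0=\beta(v_0,t)=\kappa(t)\ell_{T(t)}(v_0)\ell_{T^{-1}(t)}(v_0)$ for all $t$. So $\kappa$ vanishes off a discrete set, and $\beta=0$. This proves (a).

In (b) we may take $\beta_0$ real. Since $T(v)$ and $T^{-1}(v)$ are distinct modulo $2\pi$, both $\beta_0(t,v)$ and $\beta_0(v,t)$ have the form \eqref{e:beta}. Their sum lies in $W(T)$. By \eqref{e:beta} for $\beta_0$, it does not vanish identically on the diagonal.
\end{proof}

\begin{lemma}\label{l:kernel}
There is a real $k_n\in V_n\otimes V_n$ with $k_n(t,v)=(-1)^nk_n(v,t)$ and
\begin{equation}\label{e:k}
k_n(t,v)=\kappa_n(v)\prod_{j=1}^n\ell_{\varphi_{j-(n+1)/2}(v)}(t),\qquad\kappa_n>0 .
\end{equation}
It is unique up to a positive factor and can be chosen to depend continuously on $\rho$. The functions $k_n(\cdot,v)$ span $V_n$. The corresponding polynomial $K_n$ satisfies $K_n(\cdot,w)\in\pi_n(\D)$ for $w\in\D$.
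\end{lemma}

\begin{proof}
We first show that $W(\varphi_s)\ne0$ for $0<s<L(\rho)/2$. For elliptic $\rho$ this is Euler's addition theorem, and the argument is short. The involution $u\mapsto c-u$ interchanges $z(u+s)$ and $z(u-s)$. Their sum and product are therefore rational functions of $z(u)$. Their poles are bounded by an invariant divisor of degree four, so they can be written as $q_1/q_0$ and $q_2/q_0$ with polynomials $q_i$ of degree at most two. Lemma \ref{l:biq}(b) now applies to $q_0(w)z^2-q_1(w)z+q_2(w)$.

For a general weight, take a limit of elements of norm one belonging to elliptic weights. Let $\beta_s\in W(\varphi_s)$ be the unique element of norm one with $\kappa>0$. By uniqueness and compactness it depends continuously on $\rho$. The functions
\[
k_0=1,\qquad k_1(t,v)=\ell_v(t),\qquad k_n=k_{n-2}\,\beta_{(n-1)/2}
\]
then satisfy \eqref{e:k} and the symmetry relation.

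For $\rho=0$ the kernel is a multiple of $(z-w)^n$, and the spanning property and the last claim are clear. Otherwise choose $v$ with $\rho(v)>0$. For $0\le i\le n$ put $v_i=\varphi_i(v)$ and $t_i=\varphi_{i-(n+1)/2}(v)$. Then $k_n(t_i,v_j)=0$ for $i>j$, and $k_n(t_i,v_i)\ne0$ because $n<L(\rho)$. So the $k_n(\cdot,v_j)$ form a basis of $V_n$. If $\gamma(v)k_n(t,v)$ also lies in $V_n\otimes V_n$, then multiplication by $\gamma$ preserves $V_n$, and $\gamma$ is constant. This proves uniqueness.

For $z\in\T$, all zeros of $K_n(z,\cdot)$ lie on $\T$. Hence, for $w\in\D$, the polynomial $K_n(\cdot,w)$ has no zeros on $\T$, and the number of its zeros in $\D$ is constant. The zeros of $K_n(\cdot,e^{iv})$ are simple and move counterclockwise with positive speed as $v$ increases. So all of them enter $\D$ when $w$ enters $\D$ at $e^{iv}$.
\end{proof}

Define a bilinear form on $V_n$ by $\langle f,k_n(\cdot,v)\rangle_n=f(v)$. It agrees with $[F,G]_\rho$ up to a constant factor. It is non-degenerate and continuous in $\rho$, and it satisfies
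\[
\langle f,g\rangle_n=(-1)^n\langle g,f\rangle_n,\qquad\langle\overline f,\overline g\rangle_n=\overline{\langle f,g\rangle_n}.
\]
For $f\in V_n$ and $g\in V_{n-1}$ put
\[
\Phi_{f,g}(w)=\langle f,\ell_wg\rangle_n ,\qquad w\in\R .
\]
This function belongs to $V_1$. Finally, write $v^\pm=\varphi_{\pm n/2}(v)$. If $\rho(v)>0$, then $0<v^+-v^-<2\pi$. By \eqref{e:k}, there are numbers $c_\pm(v)>0$ with
\begin{equation}\label{e:factor}
\ell_{v^\pm}\,k_{n-1}(\cdot,v)=c_\pm(v)\,k_n\bigl(\cdot,\varphi_{\pm1/2}(v)\bigr).
\end{equation}
Consequently,
\begin{equation}\label{e:two}
\Phi_{f,g}(v^\pm)=c_\pm(v)\,f\bigl(\varphi_{\pm1/2}(v)\bigr)\qquad\text{for }g=k_{n-1}(\cdot,v).
\end{equation}

\section{Proofs}

All our positive results rest on the following lemma.

\begin{lemma}\label{l:key}
If $f\in\Do_n(\rho)$ and $g=p_b$ for a separated $(n-1)$-configuration $b$, then $J(\Phi_{f,g})>0$.
\end{lemma}

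\begin{proof}
In Steps 1--4 we assume that $\rho$ is elliptic and use induction on $n$. For $n=1$ we have $\Phi_{f,1}=f$, and the claim is clear. Let $n\ge2$.

\emph{Step 1: an interpolation formula.} Let $a$ be a strictly separated $n$-configuration, and put
\[
v_j=\varphi_{1/2}(a_j),\qquad m_j=v_j^-,\qquad q_j=\prod_{i\ne j}\ell_{v_i}.
\]
We claim that there are numbers $\gamma_j>0$ such that
\begin{equation}\label{e:interp}
\Phi_{p_a,h}=\sum_{j=1}^n\gamma_j\,\langle q_j,h\rangle_{n-1}\,\ell_{m_j}\qquad\text{for all }h\in V_{n-1}.
\end{equation}
The $q_j$ form a basis of $V_{n-1}$, and pairing with them shows that
\[
h=\sum_{j=1}^n\frac{\langle q_j,h\rangle_{n-1}}{q_j(v_j)}\,k_{n-1}(\cdot,v_j).
\]
By \eqref{e:two}, the function $\Phi_{p_a,k_{n-1}(\cdot,v_j)}$ vanishes at $m_j$, because $p_a(a_j)=0$. At $v_j^+$ it is a positive multiple of $p_a(\varphi_1(a_j))$. Since $\ell_{m_j}(v_j^+)>0$, it equals a positive multiple of $p_a(\varphi_1(a_j))\,\ell_{m_j}$. Now $a_j<\varphi_1(a_j)<a_{j+1}$, so $p_a(\varphi_1(a_j))$ has the sign $(-1)^{n-j}$. This is also the sign of $q_j(v_j)$, and \eqref{e:interp} follows.

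\emph{Step 2: use of the induction hypothesis.} Let $h\in\Do_{n-1}(\rho)$ and $y_j=\langle q_j,h\rangle_{n-1}$. For $j<k$ we have $q_j=\ell_{v_k}q$ and $q_k=\ell_{v_j}q$, where $q$ comes from a separated $(n-2)$-configuration. By \eqref{e:J} and the induction hypothesis,
\[
\Im(y_j\overline{y_k})=\Im\bigl(\Phi_{h,q}(v_k)\overline{\Phi_{h,q}(v_j)}\bigr)=J(\Phi_{h,q})\sin\frac{v_k-v_j}2>0 .
\]
Since $m_1<\dots<m_n<m_1+2\pi$, formulas \eqref{e:Jsum} and \eqref{e:interp} give $J(\Phi_{p_a,h})<0$. In particular, $\langle p_a,\ell_wh\rangle_n\ne0$ for all real $w$.

By Lemma \ref{l:pencil}, this applies to $f+\zeta\overline f$ in place of $p_a$ whenever $f\in\Do_n(\rho)$ and $\zeta\in\T$. Hence
\begin{equation}\label{e:neq}
|\langle f,\ell_wh\rangle_n|\ne|\langle\overline f,\ell_wh\rangle_n|\qquad\text{for }f\in\Do_n(\rho),\ h\in\Do_{n-1}(\rho),\ w\in\R .
\end{equation}

\emph{Step 3: $J(\Phi_{f,g})\ne0$.} Suppose instead that $\langle f,\ell_wg\rangle_n=0$ for some real $w$. As $\ell_wg$ is real, also $\langle\overline f,\ell_wg\rangle_n=0$. Choose $e\in V_n$ with $\langle e,\ell_wg\rangle_n=1$. By Lemma \ref{l:strip} there are $h\in\Do_{n-1}(\rho)$ arbitrarily close to $g$. For such an $h$ define $f_1$ and $f_2$ by
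\[
f_1=f-\frac{\langle f,\ell_wh\rangle_n}{\langle e,\ell_wh\rangle_n}\,e,\qquad
\overline{f_2}=\overline f-\frac{\langle\overline f,\ell_wh\rangle_n}{\langle e,\ell_wh\rangle_n}\,e .
\]
Both tend to $f$ as $h\to g$, so the segment joining them eventually lies in $\Do_n(\rho)$. The left side of \eqref{e:neq} vanishes at $f_1$, and the right side vanishes at $f_2$. The two sides therefore agree somewhere on the segment, which is a contradiction.

\emph{Step 4: the sign.} The separated $(n-1)$-configurations form a connected set. By Step 3 it thus suffices to treat $g=k_{n-1}(\cdot,v)$. The unit arc from $\varphi_{-1/2}(v)$ to $\varphi_{1/2}(v)$ has $\mu_F$-measure in $(0,1)$. So \eqref{e:arg} and \eqref{e:two} give
\[
\Im\bigl(\Phi_{f,g}(v^+)\overline{\Phi_{f,g}(v^-)}\bigr)>0 ,
\]
and $J(\Phi_{f,g})>0$ by \eqref{e:J}.

\emph{Step 5: general weights.} Choose elliptic weights $\rho_\nu\to\rho$. Since strictly separated configurations are dense, we can arrange that there are $\rho_\nu$-separated configurations $b^\nu\to b$. For large $\nu$, a fixed ball $U$ around $f$ lies in $\Do_n(\rho_\nu)$. Passing to the limit gives $J(\Phi_{f,g})\ge0$.

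For real $w$, the linear functionals $\langle\,\cdot\,,\ell_wp_{b^\nu}\rangle_n$, formed with the weights $\rho_\nu$, have no zeros in $U$. Their limit $\langle\,\cdot\,,\ell_wg\rangle_n$ is not identically zero, so by Hurwitz's theorem it does not vanish at $f$. Hence $J(\Phi_{f,g})\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We omit the subscript $\rho$. Let $F\in\Do_n(\rho)$ and $G^{*n}\in\Dc_n(\rho)$. We first prove that $[F,G]\ne0$ and that
\begin{equation}\label{e:pos}
\Re\frac HG\ge0\ \text{ in }\D\qquad\text{implies}\qquad\Re\frac{[F,H]}{[F,G]}\ge0 .
\end{equation}

Suppose first that all zeros of $G$ lie on $\T$. We may assume that $G$ corresponds to $p_b$ with $b$ separated. Put $g_j=p_b/\ell_{b_j}$ and $\Phi_j=\Phi_{f,g_j}$. By Lemma \ref{l:key}, $\langle f,p_b\rangle_n=\Phi_j(b_j)\ne0$ and $\Im(\Phi_j'/\Phi_j)>0$ on $\R$.

If $\Re(H/G)\ge0$ in $\D$, then the poles of $H/G$ are simple, and its partial fraction expansion has the form
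\[
\frac HG=d_0+\sum_{j=1}^nd_j\,\frac{e^{ib_j}+z}{e^{ib_j}-z},\qquad\Re d_0\ge0,\quad d_1,\dots,d_n\ge0 .
\]
At $z=e^{it}$ the $j$th fraction equals $i\cot\frac{t-b_j}2$. Its product with $p_b$ is $-2i\,\partial_w(\ell_wg_j)$ at $w=b_j$. Therefore
\[
\Re\frac{[F,H]}{[F,G]}=\Re d_0+2\sum_{j=1}^nd_j\Im\frac{\Phi_j'(b_j)}{\Phi_j(b_j)}\ge0 .
\]

Now suppose that not all zeros of $G^{*n}$ lie on $\T$, and let $\Re(H/G)\ge0$ in $\D$. Put $G_\zeta=G+\zeta G^{*n}$ and $H_\zeta=H-\zeta H^{*n}$. For $\zeta\in\T$, Lemma \ref{l:pencil} gives $G_\zeta\in\Tc_n(\rho)$. We claim that $\Re(H_\zeta/G_\zeta)\ge0$ in $\D$.

If $G$ has no zeros in $\overline\D$ and $|\zeta|<1$, then $G_\zeta$ has no zeros in $\overline\D$. In that case the inequality follows from the identity
\[
\Re(H_\zeta\overline{G_\zeta})=(1-|\zeta|^2)\Re(H\overline G)\qquad\text{on }\T .
\]
To obtain the claim, apply this to $G(rz)$, $H(rz)$ and $r\zeta$, and let $r\uparrow1$.

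By the case already treated, $[F,G_\zeta]\ne0$ for $\zeta\in\T$, and
\[
\chi(\zeta)=\frac{[F,H_\zeta]}{[F,G_\zeta]}
\]
has non-negative real part on $\T$. Put $X=[F,G]$ and $Y=[F,G^{*n}]$. For $H=G$ this real part is $(|X|^2-|Y|^2)/|X+\zeta Y|^2$. Since $X+\zeta Y\ne0$ on $\T$, we get $|X|>|Y|$. Thus $[F,G]\ne0$, and for every admissible $H$ the function $\chi$ is holomorphic on $\overline\D$. Hence $\Re\chi(0)\ge0$, which is \eqref{e:pos}.

Applying \eqref{e:pos} to the polynomials $\alpha H+\beta G$ shows that $[F,H]/[F,G]$ lies in the closed convex hull of $(H/G)(\D)$. If $H/G$ is constant, this is \eqref{e:hull}. Otherwise $F\mapsto[F,H]/[F,G]$ is an open map on $\Do_n(\rho)$. Its values then lie in the interior of the closed convex hull, and this interior is the convex hull of the open set $(H/G)(\D)$.

For the converse, note that $K_n(\cdot,w)\in\Dc_n(\rho)$ for $w\in\overline\D$, by Lemmas \ref{l:kernel} and \ref{l:max}. As $k_n$ is real, it follows that $G=K_n(\cdot,w)$ is admissible for $1\le|w|\le\infty$. Therefore $F\in\pi_n(\D)$.

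Next let $\rho(v)>0$, and let $G$ and $H$ correspond to $k_n(\cdot,\varphi_{-1/2}(v))$ and $k_n(\cdot,\varphi_{1/2}(v))$. By \eqref{e:factor}, $H/G$ is a M\"obius map that is real on $\T$, so it maps $\D$ onto the upper or the lower half-plane. By \eqref{e:hull}, the quotient $f(\varphi_{1/2}(v))/f(\varphi_{-1/2}(v))$ is not real. By \eqref{e:arg}, the continuous function $t\mapsto\mu_F(I_t)$ therefore omits the value $1$. It cannot exceed $1$ everywhere, because $n$ consecutive unit arcs are disjoint and $\mu_F(\T)=n$. Hence $F\in\Do_n(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:symbol}]
By (i)--(iii) and Lemma \ref{l:max},
\[
A(\cdot,z)\in\Dc_m(\sigma)\ \text{ for }z\in\D,\qquad A(w,\cdot)^{*n}\in\Dc_n(\rho)\ \text{ for }1\le|w|\le\infty .
\]
In particular $A(\cdot,z)\in\pi_m(\D)$ for $z\in\D$.

Let $F\in\Do_n(\rho)$. Theorem \ref{t:main} gives $\Lambda F(w)\ne0$ for $1\le|w|\le\infty$, so $\Lambda F\in\pi_m(\D)$. Let $t<t'<\varphi_1^\sigma(t)$. By \eqref{e:arg},
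\[
\Im\frac{e^{-imt'/2}A(e^{it'},z)}{e^{-imt/2}A(e^{it},z)}>0\qquad\text{for all }z\in\D .
\]
By \eqref{e:hull}, the same inequality holds with $A(\cdot,z)$ replaced by $\Lambda F$. So the $\mu_{\Lambda F}$-measure of the arc from $e^{it}$ to $e^{it'}$ is never $1$. It is continuous in $t'$ and tends to $0$ as $t'\to t$, so it is less than $1$. Hence $\Lambda F\in\Dc_m(\sigma)$.

Now let $F\in\Dc_n(\rho)$. By Lemma \ref{l:approx} it is a limit of polynomials $F_\nu\in\Do_n(r_\nu\rho)$ with $r_\nu\uparrow1$. The hypotheses on $A$ also hold for the weight $r_\nu\rho$, so
\[
w\mapsto[F_\nu,A(w,\cdot)]_{r_\nu\rho}
\]
belongs to $\Dc_m(\sigma)$. These polynomials converge to $\Lambda F$, which therefore lies in $\Dc_m(\sigma)\cup\{0\}$.

Under the additional hypothesis, $\Lambda$ maps real elements of $V_n$ to constant multiples of real elements of $V_m$. The zeros of such a polynomial are symmetric with respect to $\T$. If they lie in $\overline\D$, they lie on $\T$.
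\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nested}]
The map is invertible, and its symbol is $A(w,z)=\pm K_n^\sigma(w,z)$. By Lemma \ref{l:kernel} and the inclusion $\Tc_n(\sigma)\subset\Tc_n(\rho)$, this symbol satisfies all hypotheses of Theorem \ref{t:symbol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Let $P$ and $Q$ be multiples of $p_a$ and $p_b$, where $b_j=t(u_j)$. Put $g_s=\prod_j\ell_{t(u_j+s)}$. This corresponds to a non-zero multiple of $Q_s$, and it is holomorphic in $s$ near the real axis. We have to study the real function $C(s)=\langle p_a,g_s\rangle_n$. By Lemma \ref{l:strip} and Theorem \ref{t:main}, $C(s)\ne0$ for small $\Im s>0$, so $C$ is not identically zero.

For $f\in\Do_n(\rho)$ put $C_f(s)=\langle f,g_s\rangle_n$. Since $\overline{g_s}=g_{\overline s}$, the same two results show that $C_f$ has no zeros on or just below the real axis.

If $s,s'$ are real and $0<s'-s<1$, the zeros of $g_s$ and $g_{s'}$ strictly interlace. So $Q_{s'}/Q_s$, normalized to equal $g_{s'}/g_s$ on $\T$, maps $\D$ into the upper or the lower half-plane. By \eqref{e:hull}, $C_f(s')/C_f(s)$ is not real. Hence $\arg C_f$ changes by less than $\pi$ over any interval of length less than $1$.

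Over a full period $L(\rho)$, the change of $\arg C_f$ lies in $\pi\Z$ and is continuous in $b$. For an extremal $b$, $C_f(s)$ is a positive multiple of $f(\varphi_s(v))$ for some $v$. The change over a period is therefore always $n\pi$.

Now let $f\to p_a$, which is possible by Lemma \ref{l:strip}. By Hurwitz's theorem, a real zero of $C$ of order $k$ attracts exactly $k$ zeros of $C_f$, and these lie above the real axis. Consider an interval whose endpoints are not zeros of $C$. The change of $\arg C_f$ over this interval tends to $\pi$ times the number of zeros of $C$ in it. So $C$ has $n$ zeros per period, and at most one in each open interval of length $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Let $A(z,w)$ be the polynomial with $[F,A(\cdot,w)]=F(w)$. We regard it as a form of degree $n$ in each variable on the Riemann sphere $\widehat\C$. By hypothesis, $A(\cdot,w(t))$ is a non-zero multiple of $E_t$ for some $w(t)\in\T$. The polynomial $E_t$ determines $t$ modulo $2\pi$, since $e^{iT^{n-1}(t)}$ is its only zero whose image under $T$ is not a zero. So $w(t)$ also determines $t$ modulo $2\pi$.

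Put $O_t=\{T^{-j}(t):0\le j<n\}$, taken modulo $2\pi$. The form $A(e^{it},\cdot)$ does not vanish at $w(T(t))$, and it vanishes at the $n$ distinct points $w(\tau)$, $\tau\in O_t$. These are therefore all its zeros. It follows that $A(e^{it},\cdot)$ and $A(z',\cdot)$ have no common zero unless $z'=e^{it'}$ for some $t'$ in the orbit of $t$. In that case they have $|O_t\cap O_{t'}|$ common zeros.

Let $S$ be the set of $(z,z')\in\widehat\C^2$ for which $A(z,\cdot)$ and $A(z',\cdot)$ have a common factor of degree at least $n-1$. This set is algebraic and symmetric, and it contains the diagonal and the graphs of $T^{\pm1}$ on $\T$.

The inequality $T^{n+1}(t)\ne t+2\pi$ holds on some interval. For $t$ in this interval, the orbit of $t$ has at least $n+2$ points modulo $2\pi$. Two blocks of $n$ consecutive points of such an orbit share at least $n-1$ points only if they are equal or differ by one step. The fiber of $S$ over $e^{it}$ thus consists of exactly the three points $e^{it}$ and $e^{iT^{\pm1}(t)}$.

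Hence $S$ is the union of a curve and a finite set. The curve contains no horizontal line, and by symmetry no vertical line. After the diagonal is removed, the remaining curve has two points in a generic fiber. Its reduced equation therefore has degree two in each variable, and by continuity it vanishes on both graphs. Lemma \ref{l:biq} now gives a real symmetric $\beta$ of the form \eqref{e:beta} with $\kappa>0$.

Write $\beta(t,v)=B_0(v)+B_1(v)\cos t+B_2(v)\sin t$ with real $B_i\in V_2$, and put
\[
\rho_0=B_1^2+B_2^2-B_0^2 .
\]
This is a trigonometric polynomial of degree at most two. Where $\beta(t,v)=0$ we have $(\partial_t\beta)^2=\rho_0(v)$, and by symmetry $(\partial_v\beta)^2=\rho_0(t)$. The zeros of $\beta(\cdot,v)$ are simple, so $\rho_0>0$. Implicit differentiation of $\beta(T(v),v)=0$ gives
\[
T'(v)=\sqrt{\rho_0(T(v))/\rho_0(v)} .
\]
Hence $\delta=\int_v^{T(v)}dt/\sqrt{\rho_0(t)}$ does not depend on $v$, and $T=\varphi_1$ for the weight $\rho=\delta^2\rho_0$.
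\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} J. Borcea and P. Br\"and\'en, \emph{P\'olya--Schur master theorems for circular domains and their boundaries}, Ann. of Math. (2) \textbf{170} (2009), 465--492.

\bibitem{bks} P. Br\"and\'en, I. Krasikov, and B. Shapiro, \emph{Elements of P\'olya--Schur theory in the finite difference setting}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4831--4843.

\bibitem{flatto} L. Flatto, \emph{Poncelet's theorem}, Amer. Math. Soc., Providence, 2009.

\bibitem{grace} J. H. Grace, \emph{The zeros of a polynomial}, Proc. Cambridge Philos. Soc. \textbf{11} (1902), 352--357.

\bibitem{grivaux} J. Grivaux, \emph{Duality, polarity and convolution in umbral calculus}, arXiv:2505.01274.

\bibitem{lam11} M. Lamprecht, \emph{An extension of Suffridge's convolution theorem}, Comput. Methods Funct. Theory \textbf{11} (2011).

\bibitem{lam12} M. Lamprecht, \emph{Suffridge's convolution theorem for polynomials and entire functions having only real zeros}, Adv. Math. \textbf{288} (2016); arXiv:1210.1102.

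\bibitem{lam14} M. Lamprecht, \emph{Suffridge's convolution theorem for polynomials with zeros in the unit disk}, arXiv preprint, May 2014.

\bibitem{lr} J. Leake and N. Ryder, \emph{Connecting the $q$-multiplicative convolution and the finite difference convolution}, Adv. Math. \textbf{374} (2020); arXiv:1712.02499.

\bibitem{mmp} A. Mart\'inez-Finkelshtein, R. Morales, and D. Perales, \emph{Multiplicative and additive finite free convolutions for $q$-polynomials}, arXiv:2606.15003.

\bibitem{rosengren} H. Rosengren, \emph{Sklyanin invariant integration}, arXiv:math/0405072.

\bibitem{rss} S. Ruscheweyh and T. Sheil-Small, \emph{Hadamard products of schlicht functions and the P\'olya--Schoenberg conjecture}, Comment. Math. Helv. \textbf{48} (1973), 119--135.

\bibitem{sklyanin} E. K. Sklyanin, \emph{Some algebraic structures connected with the Yang--Baxter equation. Representations of quantum algebras}, Funct. Anal. Appl. \textbf{17} (1983), 273--284.

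\bibitem{suffridge} T. J. Suffridge, \emph{Starlike functions as limits of polynomials}, Lecture Notes in Math. \textbf{505}, Springer, 1976, 164--203.

\bibitem{szego} G. Szeg\"o, \emph{Bemerkungen zu einem Satz von J. H. Grace \"uber die Wurzeln algebraischer Gleichungen}, Math. Z. \textbf{13} (1922), 28--55.

\bibitem{ww} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge Univ. Press, 1927.

\end{thebibliography}

\end{document}
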